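\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition-lemma}[equation]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cAp}{\mathcal{A}_{\mathrm{prin}}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\fog}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
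\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\midd}{mid}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A short proof of the theta basis theorem for cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{GHKK}, Theorem 0.3, Gross, Hacking, Keel and Kontsevich attached to
each cluster variety an algebra with a canonical basis of theta functions.
The basis includes the cluster monomials, its members are positive Laurent
polynomials in every seed, and its structure constants count broken lines.

Here we give a short, self-contained proof in the same generality. We never
build a scattering diagram wall by wall. Positivity, mutation invariance and
the broken line formula are each obtained by one induction from the
factorizations of a single element of a pro-nilpotent group.
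\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Statement of the result}

The dual basis conjecture of Fock and Goncharov \cite{FG} asks for one regular
function on a cluster variety $V$ for each integral tropical point of the dual
variety $V^\vee$, these functions forming a basis. This is too much to ask in
general, see \cite{GHK}. Gross, Hacking, Keel and Kontsevich \cite{GHKK} found
a form of the conjecture which always holds. Their tools were the
\emph{scattering diagrams} of Kontsevich and Soibelman \cite{KS06} and Gross
and Siebert \cite{GS}, and the \emph{broken lines} of Gross \cite{G} and Carl,
Pumperla and Siebert \cite{CPS}. Our purpose is to give a simpler proof of
their theorem.

The notation is that of \cite{GHKK}, and is recalled in Appendix
\ref{notation}. The exchange matrix is skew-symmetrizable, frozen variables
are allowed, and $\kk$ is a field of characteristic zero. Each of the cluster
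varieties $V=\cA,\cX,\cAp$ is a union of tori, one for each seed, and a seed
identifies $V^\vee(\ZZ^T)$ with the character lattice of its torus.

\begin{definition}
Put $\up(V)=\Gamma(V,\mathcal{O}_V)$. An element of $\up(V)$ is a \emph{global
monomial} if it is a character $z^m$ on the torus of some seed. The point of
$V^\vee(\ZZ^T)$ given by $m$ is its \emph{$g$-vector}. We write $\ord(V)$ for
the algebra generated by the global monomials, $\Delta^+(\ZZ)$ for the set of
their $g$-vectors, and $\can(V)$ for the $\kk$-vector space on symbols
$\vartheta_q$, $q\in V^\vee(\ZZ^T)$.
\end{definition}

\begin{theorem}[\cite{GHKK}, Theorem 0.3]\label{main}
For $V=\cA$, $\cX$ or $\cAp$ we have:
\begin{enumerate}
\item Counting broken lines defines a canonical function
$\alpha:V^\vee(\ZZ^T)^3\to\ZZ_{\ge0}\cup\{\infty\}$. It is finite for $\cX$
and $\cAp$.
\item On a canonical subset $\Theta\subset V^\vee(\ZZ^T)$ the function
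$\alpha$ is finite, and the rule
$\vartheta_p\vartheta_q=\sum_r\alpha(p,q,r)\vartheta_r$ makes
$\midd(V)=\bigoplus_{q\in\Theta}\kk\vartheta_q\subset\can(V)$ a commutative
associative $\kk$-algebra.
\item $\Delta^+(\ZZ)\subset\Theta$.
\item In the lattice structure of any seed, $\Theta$ is closed under addition
and saturated: for an integer $j>0$, we have $jq\in\Theta$ if and only if
$q\in\Theta$.
\item A canonical homomorphism $\nu:\midd(V)\to\up(V)$ takes $\vartheta_q$,
for $q\in\Delta^+(\ZZ)$, to the global monomial with $g$-vector $q$.
\item In every seed, each $\nu(\vartheta_q)$ is a Laurent polynomial with
coefficients in $\ZZ_{\ge0}$.
\item The map $\nu$ is injective for $\cAp$ and $\cX$. It is injective for
$\cA$ if, in some seed, the covectors $\{e_i,\cdot\}$, $i\in I_\uf$, lie in a
strictly convex cone. Whenever it is injective,
$\ord(V)\subset\midd(V)\subset\up(V)$.
\end{enumerate}
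\end{theorem}

The proof quotes no theorem on cluster algebras or scattering diagrams. In
particular it reproves the Laurent phenomenon of \cite{FZ} together with its
positivity, which is due to Lee and Schiffler \cite{LS} in the skew-symmetric
case and to \cite{GHKK} in general:

\begin{corollary}\label{laurent}
The expansion of a cluster variable of $\cA$ in any seed is a Laurent
polynomial with coefficients in $\ZZ_{\ge0}$.
\end{corollary}

\subsection{Towards the proof}

Kontsevich and Soibelman \cite{KS13} showed that a consistent scattering
diagram amounts to one element $g$ of a pro-nilpotent group. Each point $x$
gives a factorization $g=g_+^xg_0^xg_-^x$, and the middle factor is the
wall-crossing at $x$. In \cite{GHKK} this is used to show that the diagram
exists. The three difficult inputs to Theorem \ref{main} are then obtained by
other means. We derive all three from the factorization, using it at all points
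$x$ and not only at general points of walls.

The first input is \emph{positivity} of the walls, Theorem \ref{positive}. In
\cite{GHKK}, Appendix C, it requires a second construction of the diagram, by
an algorithm which adds walls at joints, and then a study of perturbed diagrams
in the plane. We follow a single coefficient along a straight line. Wherever it
jumps, its new value is a sum of coefficients of smaller degree for another
seed.

The second is \emph{mutation invariance}, Theorem \ref{mutation}. In
\cite{GHKK} it requires an existence and uniqueness theorem for diagrams with a
slab. We remove one factor from $g$ and bound the support of what is left.

The third is the theorem of \cite{CPS} that sums over broken lines are
\emph{compatible with wall-crossing}. In \S\ref{blsec} we reverse the logic.
Theta functions are defined by a unitriangular linear system, so that
compatibility is automatic. The broken line formula then follows by recording
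how one coefficient changes along a ray. No broken line is ever deformed.

With these in hand, \S\ref{midsec} proves Theorem \ref{main} by comparing
adjacent seeds. The cluster complex, the regluing of $\cA$ from its chambers,
and the degeneration of $\cAp$ in \cite{GHKK}, \S\S2 and 4--6, are not needed.

\subsection{Earlier work}

The closest account is Nakanishi's monograph \cite{N}, which develops the
theory of \cite{GHKK} in detail around dilogarithm elements and the pentagon
relation. We follow it in using these elements, and in separating the group
from its action. Burcroff, Lee and Mou \cite{BLM} prove a more general
positivity theorem from a combinatorial formula in rank two. In the
skew-symmetric case there are also approaches through Donaldson--Thomas theory
\cite{DM} and, under affineness hypotheses, non-archimedean geometry \cite{KY}.

Several ideas below are borrowed. The formalism of \S\ref{defsec} is from
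\cite{KS13}, and Lemma \ref{local} can be found in \cite{Mou}, \S2. The line
followed in Appendix \ref{posapp} is the attractor flow of \cite{KS13}, see
also \cite{AB}. Inducting over all seeds at once, down to the pentagon, is the
idea of \cite{GHKK}, Proposition C.13, which builds on \cite{GPS}. Our Lemma
\ref{push} replaces the three devices used there (change of monoid,
perturbation and change of lattice), and is akin to the folding of \cite{Z} and
\cite{MQ}. The formula in Theorem \ref{mutation} has the shape familiar from
mutation of Donaldson--Thomas series, \cite{KS08}, \cite{Mou}. The fact that
the coefficient of $\vartheta_q$ can be read off near $q$ is used in
\cite{GHKK}, Proposition 6.4, and in \cite{Man}; we turn it into the
definition. An observation like Lemma \ref{near} also appears in \cite{HH},
\S7.3. Finally, the bijection in Proposition \ref{blmut} and most of the
deductions in \S\ref{midsec} follow \cite{GHKK}, Proposition 3.6 and \S7.

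\section{Scattering diagrams}

\subsection{Definitions and construction}\label{defsec}

\begin{definition}
A \emph{weighted seed} $\s$ is a lattice $L$ with a finite basis $(e_i)$, a
skew-symmetric form $\{\cdot,\cdot\}:L\times L\to\QQ$, and rational weights
$d_i>0$ such that $d_j\{e_i,e_j\}\in\ZZ$ for all $i,j$.
\end{definition}

The main example is the unfrozen part of a seed, with $L=N_\uf$. Let $N^+$ be
the set of non-zero $n=\sum n_ie_i$ with all $n_i\in\ZZ_{\ge0}$, and put
$|n|=\sum n_i$. Write $n'\le n$ if $n-n'\in N^+\cup\{0\}$. Put $W=\Hom(L,\RR)$
and $p^*(n)=\{n,\cdot\}\in W$.

Let $\QQ[[y]]$ be the power series ring with monomials $y^n$,
$n\in N^+\cup\{0\}$. Its maximal ideal $\fog$ is a pro-nilpotent Lie algebra
under the Poisson bracket
\[
[y^n,y^{n'}]=\{n',n\}\,y^{n+n'}.
\]
Let $G=\exp\fog$, with the Baker--Campbell--Hausdorff product. The dilogarithms
$\psi_n=\sum_{j\ge1}(-1)^{j-1}y^{jn}/j^2$, $n\in N^+$, form a topological basis
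of $\fog$. The coefficient of $\psi_n$ in a series is a linear combination of
the coefficients of the monomials $y^{n/j}$. Since
$[\psi_n,y^{n'}]=\{n',n\}\log(1+y^n)y^{n'}$, we have
\begin{equation}\label{adjoint}
\Ad\exp(a\psi_n):\ y^{n'}\mapsto y^{n'}(1+y^n)^{a\{n',n\}}.
\end{equation}

We say $g\in G$ is \emph{supported in} $S\subset N^+$ if $\log g$ involves only
$y^n$ with $n\in S$. If $S$ is closed under addition, such elements form a
subgroup. To work \emph{to order $n$} is to discard all $y^{n'}$ with
$n'\not\le n$. This leaves finitely many monomials.

For $x\in W$, every $g\in G$ factors uniquely as
\[
g=g_+^x\,g_0^x\,g_-^x,
\]
with the factors supported where $\pr{\cdot}{x}$ is positive, zero and negative
respectively. Indeed, $\log g$ is the sum of the logarithms of the factors plus
brackets, so one solves for the coefficient of $y^n$ by induction on $|n|$. To
order $n$ the factors depend only on the signs of $\pr{n'}{x}$ for $n'\le n$.
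If $g$ is supported in a set closed under addition, so are its factors.

\begin{lemma}\label{local}
Let $h=g_0^x$. To any fixed order, for all sufficiently small $u\in W$,
\[
g_0^{x+u}=h_0^u,\qquad g_-^{x+u}=h_-^u\,g_-^x.
\]
\end{lemma}

\begin{proof}
On the finitely many relevant exponents, $x+u$ has the sign of $x$ where $x$ is
non-zero, and equals $u$ elsewhere. So $(g_+^xh_+^u)\,h_0^u\,(h_-^ug_-^x)$ is
the factorization of $g$ at $x+u$.
\end{proof}

\begin{definition}
Let $a_n(g,x)$ be the coefficient of $\psi_n$ in $\log g_0^x$. It vanishes
unless $x\in n^\perp$. A point $x\in n^\perp$ is \emph{regular for $n$} if
$\{n,n'\}=0$ for all $n'\in N^+$ with $n'\le n$ and $\pr{n'}{x}=0$.
\end{definition}

The regular points are the complement of finitely many hyperplanes in
$n^\perp$, and they include $\pm p^*(n)$.

\begin{lemma}\label{constant}
Let $x$ be regular for $n$. On the group of elements $h$ supported in
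$x^\perp$, the coefficient of $\psi_n$ in $\log h$ is a homomorphism to $\QQ$.
For any $g\in G$, the function $a_n(g,\cdot)$ is constant near $x$ in
$n^\perp$.
\end{lemma}

\begin{proof}
If $n',n''\in N^+\cap x^\perp$ and $n'+n''=n/j$, then
$\{n'',n'\}=\{n,n'\}/j=0$. So the coefficient vanishes on brackets, which gives
the first claim. For the second, apply the first to $g_0^x=h_+^uh_0^uh_-^u$
with $u\in n^\perp$ small. The outer factors contribute zero, and
$h_0^u=g_0^{x+u}$ to order $n$.
\end{proof}

\begin{definition-lemma}\label{incoming}
The \emph{incoming data} of $g\in G$ are the numbers
$\iota_n(g)=a_n(g,p^*(n))$, $n\in N^+$. They can be prescribed arbitrarily, and
those with index at most $n$ determine $g$ to order $n$. We define $g_\s\in G$
by
\[
\iota_{e_i}(g_\s)=d_i,\qquad \iota_n(g_\s)=0\ \text{ for all other }n,
\]
and we abbreviate $a_n(x)=a_n(g_\s,x)$.
\end{definition-lemma}

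\begin{proof}
By the construction of the factors, $\iota_n(g)$ is the coefficient of $\psi_n$
in $\log g$ plus a function of the coefficients of the $\psi_{n'}$ with $n'<n$.
\end{proof}

\begin{remark}
The diagram $\mathfrak{D}_\s$ of \cite{GHKK} is obtained in \S1.2 of that paper
from this same element: its wall-crossing at a general point $x$ of a wall is
$(g_\s)_0^x$. Thus our broken lines, and hence $\alpha$, $\Theta$ and $\nu$,
will be those of \cite{GHKK}. The proofs do not use this.
\end{remark}

Put $D^+=\sum_i\ZZ_{\ge0}\,d_ie_i\subset L\otimes\QQ$. The following statement
contains both positivity and integrality of the walls.

\begin{theorem}\label{positive}
If $x$ is regular for $n$, then $a_n(x)\,n\in D^+$.
\end{theorem}

We prove this in Appendix \ref{posapp}, using only the present subsection. The
one computation needed is the pentagon relation.

\begin{example}\label{pentagon}
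Let $L$ have rank two, with $\{e_1,e_2\}=\omega>0$ and $d_1=d_2=1/\omega$. Let
$\Psi_1,\Psi_2,\Psi_{12}$ be the elements $\exp(\psi_n/\omega)$ for
$n=e_1,e_2,e_1+e_2$. The adjoint action of $G$ is by automorphisms of
$\QQ[[y_1,y_2]]$, and is faithful because the form is non-degenerate. By
\eqref{adjoint}, our three elements send $(y_1,y_2)$ to
\[
\Big(y_1,\frac{y_2}{1+y_1}\Big),\qquad \big(y_1(1+y_2),y_2\big),\qquad
\Big(y_1(1+y_1y_2),\frac{y_2}{1+y_1y_2}\Big).
\]
Hence
\[
\Psi_2\Psi_1=\Psi_1\Psi_{12}\Psi_2,
\]
as both sides send $y_1$ to $y_1(1+y_2)$ and $y_2$ to $y_2/(1+y_1+y_1y_2)$.
Suppose $n_1,n_2>0$. Then $p^*(n)$ is positive on $e_2$ and negative on $e_1$.
So the left side is the factorization at $p^*(n)$, with trivial middle factor,
and this element is therefore $g_\s$. The right side shows that the middle
factor at $-p^*(n)$ is $\Psi_{12}$ if $n_1=n_2$, and is trivial otherwise. Thus
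$a_n(-p^*(n))\,n$ is either $d_1e_1+d_2e_2$ or $0$.
\end{example}

\subsection{Mutation invariance}

Let $\s$ be a seed and $\s'=\mu_k(\s)$, both regarded as weighted seeds on
$L=N_\uf$. Primes will refer to $\s'$. Put $b(n)=d_k\{n,e_k\}$, so that
$b(e_i)=\epsilon_{ik}$, and define automorphisms of $L$ and $W$ by
\[
\tau(n)=n+b(n)e_k,\qquad \tau(x)=x+\pr{d_ke_k}{x}\,p^*(e_k).
\]
They preserve the form and the pairing, and commute with $p^*$. Set
\[
S_\pm=\Big\{n\in N^+\ \Big|\ n_k\le\sum_{i\ne k}n_i[\mp\epsilon_{ik}]_+\Big\}.
\]
Each of $S_\pm$ is the set of non-zero lattice points of a convex cone, and
contains $e_i$ for $i\ne k$. The bound on $n_k$ in $S_-$ is the bound in $S_+$
plus $b(n)$. Since
\[
n=\sum_{i\ne k}n_ie_i'+\Big(\sum_{i\ne k}n_i[\epsilon_{ik}]_+-n_k\Big)e_k',
\]
both $S_-$ and $\tau(S_+)$ lie in $N'^+$. So elements $h_\pm\in G$ supported in
$S_\pm$ give elements $h_-$ and $\tau(h_+)$ of $G'$. Finally put
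$\Psi=\exp(d_k\psi_{e_k})\in G$ and $\Psi'=\exp(d_k\psi_{-e_k})\in G'$.

\begin{theorem}\label{mutation}
There are elements $h_\pm$ supported in $S_\pm$ such that
\[
g_\s=\Psi h_+=h_-\Psi,\qquad g_{\s'}=\Psi'h_-=\tau(h_+)\Psi'.
\]
\end{theorem}

\begin{proof}
Put $\deg n=\sum_{i\ne k}n_i$. The elements supported in $\deg>0$ form a normal
subgroup $H\subset G$ with abelian quotient. An element of $G$ lies in $\Psi H$
exactly when its incoming data on the multiples of $e_k$ are those of $g_\s$.
So we may define $h_\pm\in H$ by the first formula.

\emph{Step I. The incoming data.} Consider any $g=\Psi h_+=h_-\Psi$ with
$h_\pm\in H$. If $\pm\pr{e_k}{x}>0$, then $\Psi$ is absorbed into an outer
factor, so
\begin{equation}\label{half}
g_0^x=(h_\pm)_0^x .
\end{equation}
If $\pr{e_k}{x}=0$, then $\Psi$ normalizes the three subgroups defined by $x$,
so $g_0^x=\Psi(h_+)_0^x=(h_-)_0^x\Psi$. Take $x=p^*(n)$, and use Lemma
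\ref{constant} when $b(n)=0$. We get
\begin{equation}\label{halfin}
\iota_n(g)=\iota_n(h_\pm)\qquad\text{if }\deg n>0\text{ and }\pm b(n)\ge0.
\end{equation}

\emph{Step II. The supports.} Now let $g=g_\s$. Suppose that $h_\pm$ is
supported in $S_\pm$ in degrees less than $\ell$, and work modulo degrees
greater than $\ell$. Let $\zeta$ be the part of $\log h_+$ lying outside $S_+$.
It has degree $\ell$, so it is central, and $h_+=h\exp\zeta$ with $h$ supported
in $S_+$. The factors of $h$ at any point are also supported in $S_+$. Hence
for $n\notin S_+$ of degree $\ell$, the coefficient of $y^n$ in $\zeta$ is
$\iota_n(h_+)$. If $b(n)\ge0$ this is zero by \eqref{halfin}. So the terms of
$\log h_+$ with $b\ge0$ lie in $S_+$.

By \eqref{adjoint}, $\log h_-$ is obtained from $\log h_+$ by the substitution
\[
y^n\mapsto y^n(1+y^{e_k})^{b(n)}.
\]
This preserves $\deg$ and $b$, and when $b(n)\ge0$ it raises $n_k$ by at most
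$b(n)$. So the terms of $\log h_-$ with $b\ge0$ lie in $S_-$. The terms with
$b\le0$ are treated in the same way, starting from $h_-$ and using the inverse
substitution. By induction on $\ell$, $h_\pm$ is supported in $S_\pm$.

\emph{Step III. The new seed.} By Step II, $\log h_\pm$ has finitely many terms
in each degree, so in each degree we may compute with rational functions.
Conjugation by $\Psi'$ multiplies $y^n$ by $(1+y^{-e_k})^{-b(n)}$, and
$(1+y^{-e_k})^{-b}(1+y^{e_k})^{b}=y^{be_k}$. Thus
$\Psi'h_-=\tau(h_+)\Psi'$. Call this element $g'$; it lies in $\Psi'H'$. Apply
\eqref{halfin} to both seeds, noting that $b'=-b$. For $\deg n>0$ we find
\begin{align*}
\iota_n(g')&=\iota_n(h_-)=\iota_n(g_\s)&&\text{if }b(n)\le0,\\
\iota_{\tau n}(g')&=\iota_n(h_+)=\iota_n(g_\s)&&\text{if }b(n)\ge0,
\end{align*}
where incoming data with index outside $N^+$, or $N'^+$, are read as zero. For
$i\ne k$ we have $e_i'=e_i$ if $b(e_i)\le0$, and $e_i'=\tau e_i$ if
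$b(e_i)\ge0$. So $g'$ has the incoming data of $g_{\s'}$.
\end{proof}

From \eqref{half}, and from $g_\s\in\Psi H$ and $g_{\s'}\in\Psi'H'$, we read
off:

\begin{corollary}\label{wallmut}
If $\pr{e_k}{x}<0$ then $a'_n(x)=a_n(x)$. If $\pr{e_k}{x}>0$ then
$a'_{\tau n}(\tau x)=a_n(x)$. If $x$ vanishes only on the multiples of $e_k$,
then $(g_\s)_0^x=\Psi$ and $(g_{\s'})_0^x=\Psi'$. \qed
\end{corollary}

\section{Theta functions and broken lines}\label{blsec}

In this section $V=\cAp$. We fix a seed $\s$ and write $g=g_\s$. By Appendix
\ref{notation}, the character lattice $\Lambda=M^\circ\oplus N$ comes with an
injection $v:L=N_\uf\to\Lambda$ and a pairing with $L$, such that
\[
\pr{n'}{v(n)}=\{n,n'\},\qquad \pr{d_ie_i}{\Lambda}\subset\ZZ.
\]
The pairing gives a surjection $\Lambda_\RR\to W$, through which we define
$g^x_\pm$, $g_0^x$ and $a_n(x)$ for $x\in\Lambda_\RR$.

Identify $y^n$ with $z^{v(n)}$, and regard the elements of
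$\QQ[\Lambda]\otimes_{\QQ[y]}\QQ[[y]]$ as formal sums of monomials $z^m$. We
write $[z^q]\xi$ for a coefficient of such a sum. The Lie algebra $\fog$ acts
on this ring, with $y^n$ acting by the derivation
$z^m\mapsto\pr{n}{m}y^nz^m$. So $G$ acts by ring automorphisms, preserving each
$z^m\QQ[[y]]$, and
\begin{equation}\label{action}
\exp(a\psi_n)(z^m)=z^m(1+y^n)^{a\pr{n}{m}}.
\end{equation}
For $\xi\in z^m\QQ[[y]]$, $x\in\Lambda_\RR$ and $q\in\Lambda$, put
\[
\xi_x=g_-^x(\xi),\qquad \lambda_q(\xi)=[z^q]\,\xi_q .
\]
One should think of $\xi_x$ as the result of carrying $\xi$ across the walls
from the positive chamber to $x$. It is unchanged by positive rescaling of $x$,
and it equals $\xi$ if $x$ is positive on $N^+$.

\begin{lemma}\label{near}
We have $[z^q]\xi_x=\lambda_q(\xi)$ for all $x$ sufficiently near $q$.
\end{lemma}

\begin{proof}
This coefficient involves $g$ only to a finite order. By Lemma \ref{local}, to
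that order $\xi_x$ is obtained from $\xi_q$ by an element supported in
$q^\perp$. For $n\in q^\perp$ the derivation attached to $y^n$ never produces
$z^q$, since $\pr{n}{q-v(n)}=0$.
\end{proof}

\begin{definition-lemma}\label{thetadef}
For $m\in\Lambda$, the \emph{theta function} $\vartheta_m$ is the unique
element of $z^m\QQ[[y]]$ with $\lambda_q(\vartheta_m)=\delta_{qm}$ for all $q$.
It has $[z^m]\vartheta_m=1$. Every $\xi\in z^m\QQ[[y]]$ equals
$\sum_q\lambda_q(\xi)\vartheta_q$. We write
$\vartheta_{x,m}=(\vartheta_m)_x$.
\end{definition-lemma}

\begin{proof}
Let $\xi=z^m\sum c_ny^n$. Then $\lambda_q(\xi)=0$ unless $q=m+v(n)$ with
$n\in N^+\cup\{0\}$. In that case $\lambda_q(\xi)$ is $c_n$ plus a linear
combination of the $c_{n'}$ with $n'<n$. This system is unitriangular.
\end{proof}

\begin{lemma}\label{monomial}
If $m$ is non-negative on $N^+$, then $\vartheta_m=z^m$. If $u\in\Lambda$ pairs
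to zero with $L$, then $\vartheta_{m+u}=z^u\vartheta_m$ for every $m$.
\end{lemma}

\begin{proof}
Let $q=m+v(n)$ with $n\in N^+$. Besides $z^m$, the series $g_-^q(z^m)$ has only
terms $z^my^{n'}$ with $\pr{n'}{q}<0$. Since $\pr{n}{q}=\pr{n}{m}\ge0$, we get
$\lambda_q(z^m)=0$. For the second claim, $G$ fixes $z^u$ and
$g_-^{q+u}=g_-^q$, so $\lambda_{q+u}(z^u\xi)=\lambda_q(\xi)$ for all $q$.
\end{proof}

We turn to broken lines. Call a point of $\Lambda_\RR$ \emph{generic} if it
lies on no rational hyperplane through the origin, and \emph{subgeneric} if it
lies on exactly one. On a line of rational direction through a generic point,
every point is generic or subgeneric. For if two rational hyperplanes met on
the line, a rational combination of their equations would vanish along it.
Also, a line through a subgeneric point, transverse to its hyperplane, lies in
no rational hyperplane. So all but countably many of its points are generic.

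If $x$ is subgeneric, the $n\in N^+$ vanishing on $x$ are proportional, and $x$
is regular for each of them. By Theorem \ref{positive}, for $m\in\Lambda$ the
series
\[
f_{x,m}=\prod_{n\in N^+}(1+y^n)^{a_n(x)\,|\pr{n}{m}|}
\]
has coefficients in $\ZZ_{\ge0}$.

\begin{definition}
A \emph{broken line} with generic endpoint $Q$ is a continuous path
$\gamma:(-\infty,0]\to\Lambda_\RR$ with $\gamma(0)=Q$, made of finitely many
straight segments with successive velocities $-m_0,\dots,-m_r\in\Lambda$. We
require that for $1\le j\le r$ the $j$th bend is at a subgeneric point $x_j$,
that $m_j=m_{j-1}+v(n_j)$ with $n_j\in N^+$, and that
$c_j=[y^{n_j}]f_{x_j,m_j}$ is non-zero. The $m_j$ are the \emph{exponents} of
$\gamma$. Put $I(\gamma)=m_0$, $F(\gamma)=m_r$ and
$c(\gamma)=\prod c_j\in\ZZ_{>0}$.
\end{definition}

The condition $c_j\ne0$ forces $\pr{n_j}{x_j}=0$ and
$\pr{n_j}{m_{j-1}}=\pr{n_j}{m_j}\ne0$. So every segment contains generic
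points, and $\gamma$ crosses rational hyperplanes transversally and one at a
time.

\begin{theorem}\label{bl}
Let $Q$ be generic and $m,q\in\Lambda$. There are finitely many broken lines
$\gamma$ ending at $Q$ with $I(\gamma)=m$ and $F(\gamma)=q$, and the sum of
their weights $c(\gamma)$ is $[z^q]\vartheta_{Q,m}$. In particular
$\vartheta_m$ has coefficients in $\ZZ_{\ge0}$.
\end{theorem}

\begin{proof}
We may assume $q=m+v(n)$ with $n\in N^+\cup\{0\}$, and we induct on $|n|$. If
$n=0$ there is only the straight line, and the coefficient is $1$. Suppose
$n\ne0$, and follow $[z^q]\vartheta_{Q+tq,m}$ for $t\ge0$. For large $t$ the
point $q+Q/t$ is near $q$, so the coefficient is $\lambda_q(\vartheta_m)=0$ by
Lemma \ref{near}. It can change only at the finitely many points $x$ where the
ray meets a hyperplane $n_0^\perp$ with $n_0\in N^+$, $n_0\le n$.

Such a point $x$ is subgeneric. By Lemma \ref{local}, to order $n$ and for
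small $\eps>0$,
\[
\vartheta_{x-\eps q,m}=(g_0^x)^{\pm1}(\vartheta_{x+\eps q,m}),
\]
where the sign is that of $\pr{n_0}{q}$. The monomials which can contribute to
$z^q$ have exponents $q-v(n')$ with $n'$ proportional to $n_0$. By
\eqref{action}, each of them is multiplied by $f_{x,q}$. Hence
\begin{equation}\label{jump}
[z^q]\vartheta_{x-\eps q,m}-[z^q]\vartheta_{x+\eps q,m}
=\sum_{0<n'\le n}[y^{n'}]f_{x,q}\cdot[z^{q-v(n')}]\vartheta_{x+\eps q,m}.
\end{equation}
Consider a term with $[y^{n'}]f_{x,q}\ne0$, and put $u=q-v(n')$. The points
$x+\eps q$ and $x+\eps u$ are near $x$ and on the same side of $n_0^\perp$. So
in the last factor we may replace the first by the second, which we may take to
be generic. By induction, that factor then counts the broken lines ending at
$x+\eps u$ with initial exponent $m$ and final exponent $u$. Prolong each of
them to $x$, bend it to exponent $q$, and continue to $Q$. This produces every
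broken line ending at $Q$ whose last bend is at $x$ and changes $u$ to $q$. So
\eqref{jump} counts those broken lines in the statement whose last bend is at
$x$, and we sum over $x$.

For the last assertion, take $Q$ positive on $N^+$.
\end{proof}

\begin{definition-lemma}\label{structure}
Put $\alpha(p,q,r)=\lambda_r(\vartheta_p\vartheta_q)$. Then
$\vartheta_p\vartheta_q=\sum_r\alpha(p,q,r)\vartheta_r$ and
$\alpha(p,q,p+q)=1$. For any generic $Q$ sufficiently near $r$,
\[
\alpha(p,q,r)=\sum c(\gamma_1)c(\gamma_2)\in\ZZ_{\ge0},
\]
where the sum is over the finitely many pairs of broken lines ending at $Q$
with $I(\gamma_1)=p$, $I(\gamma_2)=q$ and $F(\gamma_1)+F(\gamma_2)=r$.
\end{definition-lemma}

\begin{proof}
The first two claims follow from Definition-Lemma \ref{thetadef}. By Lemma
\ref{near}, $\alpha(p,q,r)=[z^r](\vartheta_{Q,p}\vartheta_{Q,q})$. Now apply
Theorem \ref{bl}.
\end{proof}

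We now compare $\s$ with $\s'=\mu_k(\s)$. Lift $\tau$ to $\Lambda_\RR$ by
$\tau(m)=m+\pr{d_ke_k}{m}v(e_k)$. The tropical mutation $T=T_k$ of
\eqref{tropical} is the identity where $\pr{e_k}{\cdot}\le0$, and is $\tau$
where $\pr{e_k}{\cdot}\ge0$.

\begin{proposition}\label{blmut}
We have $\alpha'(Tp,Tq,Tr)=\alpha(p,q,r)$. Moreover
$\vartheta'_{Tm}=\Psi(\vartheta_m)$ as formal sums of monomials.
\end{proposition}

\begin{proof}
We claim that $\gamma\mapsto T\circ\gamma$ is a weight-preserving bijection
from broken lines for $\s$ to broken lines for $\s'$. Away from $e_k^\perp$,
the allowed bends and their weights correspond by Corollary \ref{wallmut}.
Suppose a path reaches $e_k^\perp$ with exponent $u$, and put
$a=|\pr{d_ke_k}{u}|$. For $\s$ the exponent may change by $jv(e_k)$, where
$0\le j\le a$, with weight $\binom aj$; here $j=0$ means no bend. Whichever way
the path crosses, the exponent of its image then changes by
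$(j-a)v(e_k)=(a-j)v(e_k')$. These are exactly the changes allowed for $\s'$,
and their weights are $\binom a{a-j}=\binom aj$. This proves the claim.

The first segment of $\gamma$ runs to infinity in the direction $I(\gamma)$, so
$I(T\gamma)=T(I(\gamma))$. The final exponent is transformed by the linear map
which agrees with $T$ near the endpoint $Q$. If $Q$ is near $r$, that map sends
$r$ to $Tr$. This gives the statement about $\alpha$.

Next take $Q$ generic and positive on $N'^+$. Then $\pr{e_k}{Q}<0$, so $T$ is
the identity near $Q$, and the claim gives
$\vartheta'_{Tm}=\vartheta'_{Q,Tm}=\vartheta_{Q,m}$. Since $Q$ is positive on
$S_-$, the equation $g=h_-\Psi$ of Theorem \ref{mutation} shows that
$g_-^Q=\Psi$.
\end{proof}

\section{The middle cluster algebra}\label{midsec}

We now prove Theorem \ref{main}, first for $\cAp$ and then for $\cX$ and $\cA$.
The assertions about global monomials are left to the end, where the three
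cases are treated together.

\subsection{The case of $\cAp$}

By Definition-Lemma \ref{structure} and Proposition \ref{blmut}, $\alpha$ is a
finite count of broken lines, and as a function on $\cAp^\vee(\ZZ^T)^3$ it does
not depend on the seed. This is (1).

\begin{definition-lemma}
Let $\Theta$ be the set of $m$ for which $\vartheta_m$ is a Laurent polynomial.
As a subset of $\cAp^\vee(\ZZ^T)$ it does not depend on the seed. For
$m\in\Theta$, the Laurent polynomials given by the various seeds glue to a
regular function $\nu(\vartheta_m)$ on $\cAp$.
\end{definition-lemma}

\begin{proof}
Let $\xi_j$ and $\xi'_j$ be the parts of $\vartheta_m$ and $\vartheta'_{Tm}$
whose exponents pair to $j$ with $d_ke_k$. By Proposition \ref{blmut},
$\xi'_j=(1+y^{e_k})^j\xi_j$. Thus one of the two is the other multiplied by
$(1+y^{e_k})^{|j|}$. Their coefficients are non-negative, so they are both
zero, both non-zero and finite, or both infinite. This gives the first claim.
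The second holds because $\Psi$ acts by the gluing map \eqref{gluing}.
\end{proof}

Theorem \ref{bl} now gives (6). Choose a linear function on $\Lambda$ which is
positive on all $v(e_i)$. In any finite set of indices take $m$ minimizing this
function. Then $z^m$ occurs in $\vartheta_m$ and in none of the others. So the
$\nu(\vartheta_m)$ are linearly independent over $\kk$, which is the
injectivity in (7).

Let $p,q\in\Theta$. There is no cancellation in
$\vartheta_p\vartheta_q=\sum_r\alpha(p,q,r)\vartheta_r$. So if
$\alpha(p,q,r)\ne0$, every monomial of $\vartheta_r$, including $z^r$, occurs
in the Laurent polynomial $\vartheta_p\vartheta_q$. Hence there are finitely
many such $r$, and they lie in $\Theta$. Thus $\nu$ identifies $\midd(\cAp)$
with a subalgebra of $\up(\cAp)$, with unit $\vartheta_0=1$. This proves (2),
and shows that $\nu$ is a homomorphism.

Since $\alpha(p,q,p+q)=1$, the set $\Theta$ is closed under addition. Let $j>0$
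be an integer. If $y^n$ occurs in $f_{x,u}$, then $y^{jn}$ occurs in
$f_{x,ju}=f_{x,u}^j$. So if $\gamma$ is a broken line, then so is
$t\mapsto\gamma(jt)$, with all exponents multiplied by $j$. Therefore $z^{jq}$
occurs in $\vartheta_{jm}$ whenever $z^q$ occurs in $\vartheta_m$, and
$jm\in\Theta$ implies $m\in\Theta$. This proves (4).

\subsection{From $\cAp$ to $\cX$ and $\cA$}

The character lattices of $\cX$, $\cAp$ and $\cA$ are related by
\[
N\hookrightarrow M^\circ\oplus N\xrightarrow{\ \rho\ }M^\circ,
\]
where the first map is $n\mapsto(p^*(n),n)$ and $\rho$ is the projection. Both
maps respect $v$ and the pairing with $N_\uf$. So they commute with the gluings
\eqref{gluing} and \eqref{tropical}.

\emph{The $\cX$ case.} Regard $N$ as a sublattice of $\Lambda$ by the first
map. It contains $v(N_\uf)$. So for $p,q\in N$, all exponents of $\vartheta_p$
lie in $N$, as does every $r$ with $\alpha(p,q,r)\ne0$. Define $\alpha$,
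$\Theta$ and $\nu$ for $\cX$ by restriction to $N$. Everything proved above for
$\cAp$ is inherited. The choice of $p^*$ is immaterial, by the second part of
Lemma \ref{monomial}.

\emph{The $\cA$ case.} By the same lemma, $\vartheta_{m+u}=z^u\vartheta_m$ for
$u\in\ker\rho$. So $\Theta$ is a union of fibres of $\rho$, and
$\alpha(p+u,q,r+u)=\alpha(p,q,r)$. For $p,q,r\in M^\circ$ choose lifts
$\tilde p,\tilde q$, and put
\[
\alpha_\cA(p,q,r)=\sum_{\rho(\tilde r)=r}\alpha(\tilde p,\tilde q,\tilde r),
\qquad \Theta(\cA)=\rho(\Theta).
\]
For $p\in\Theta(\cA)$, let $\nu(\vartheta_p)\in\up(\cA)$ be obtained by
applying $\rho$ to the exponents of $\vartheta_{\tilde p}$. None of this
depends on the lifts or on the seed. Statements (1), (4) and (6) follow at once
from those for $\cAp$. For $p,q\in\Theta(\cA)$, only finitely many $\tilde r$
contribute in all, and they lie in $\Theta$. So the product on $\midd(\cA)$ is
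defined, and the surjection $\midd(\cAp)\to\midd(\cA)$,
$\vartheta_m\mapsto\vartheta_{\rho(m)}$, respects products. This gives (2), and
shows that $\nu$ is a homomorphism.

Under the hypothesis in (7), the non-zero vectors $\{e_i,\cdot\}$,
$i\in I_\uf$, of some seed lie in a strictly convex cone. Then some linear
function on $M^\circ$ is positive on all of them, and linear independence of
the $\nu(\vartheta_p)$ follows exactly as for $\cAp$.

\begin{proof}[End of the proofs of Theorem \ref{main} and Corollary
\ref{laurent}]
Let $V$ be any of the three varieties, and let $z^m$ be a character on the
torus of a seed. If $\pr{e_k}{m}\ge0$ for all $k\in I_\uf$, then Lemma
\ref{monomial} shows that $m\in\Theta$ and $\nu(\vartheta_m)=z^m$. This applies
to the cluster variables of $\cA$, so Corollary \ref{laurent} follows from (6).

It also applies to every global monomial $z^m$. Indeed, \eqref{gluing} must
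then be a Laurent polynomial for each $k$, and as $v(e_k)\ne0$ this forces
$\pr{e_k}{m}\ge0$. In any other seed, $\nu(\vartheta_m)$ contains the monomial
whose exponent represents the same tropical point, since there is no
cancellation. So if this function is a character in that seed too, it has the
same $g$-vector there. This proves (3) and (5), and with them the inclusions in
(7).
\end{proof}

\appendix

\section{Review of notation}\label{notation}

We recall the definitions from \cite{GHK}, \S2, and \cite{GHKK}, Appendices A
and B. The \emph{fixed data} consist of a lattice $N$ with a $\QQ$-valued
skew-symmetric form, a saturated sublattice $N_\uf$, a finite index sublattice
$N^\circ$, index sets $I_\uf\subset I$, and positive integers $d_i$, $i\in I$.
One requires $\{N_\uf,N^\circ\}\subset\ZZ$ and
$\{N,N_\uf\cap N^\circ\}\subset\ZZ$, and puts $M^\circ=\Hom(N^\circ,\ZZ)$.

A \emph{seed} is a basis $(e_i)_{i\in I}$ of $N$ such that $(d_ie_i)_{i\in I}$
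is a basis of $N^\circ$ and $(e_i)_{i\in I_\uf}$ is a basis of $N_\uf$. Put
$\epsilon_{ij}=d_j\{e_i,e_j\}$ and $[a]_+=\max(a,0)$. For $k\in I_\uf$, the
mutated seed $\mu_k(\s)$ is
\[
e_k'=-e_k,\qquad e_i'=e_i+[\epsilon_{ik}]_+e_k\quad(i\ne k).
\]
The seeds considered are indexed by the tree of finite sequences of mutations
of an initial seed. As in \cite{GHKK}, Appendix A, it is assumed that
$\{e_i,\cdot\}\ne0$ for $i\in I_\uf$; this is preserved by mutation. One also
chooses a homomorphism $p^*:N\to M^\circ$ with $\pr{n'}{p^*(n)}=\{n,n'\}$
whenever $n$ or $n'$ lies in $N_\uf$.

Each cluster variety has a character lattice $\Lambda$, a map
$v:N_\uf\to\Lambda$, and a pairing $N_\uf\times\Lambda\to\QQ$, as follows.
\[
\begin{array}{c|c|c|c}
V&\Lambda&v(n)&\pr{n}{m}\\ \hline
\cA&M^\circ&p^*(n)&m(n)\\
\cX&N&n&\{m,n\}\\
\cAp&M^\circ\oplus N&(p^*(n),n)&m_1(n),\text{ where }m=(m_1,m_2)
\end{array}
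\]
The variety $V$ is glued from one torus $\operatorname{Spec}\kk[\Lambda]$ for
each seed. The character $z^m$ of the torus of $\s$ becomes, on the torus of
$\mu_k(\s)$, the rational function
\begin{equation}\label{gluing}
z^m(1+z^{v(e_k)})^{\pr{d_ke_k}{m}}.
\end{equation}
Thus $\up(V)$ consists of the rational functions which are Laurent polynomials
in every seed. The cluster variables of a seed on $\cA$ are the characters
given by the basis of $M^\circ$ dual to $(d_ie_i)$.

The set $V^\vee(\ZZ^T)$ is obtained from one copy of $\Lambda$ for each seed,
by identifying the copy for $\s$ with the copy for $\mu_k(\s)$ through
\begin{equation}\label{tropical}
T_k(m)=m+[\pr{d_ke_k}{m}]_+\,v(e_k).
\end{equation}
For $\cX$ this uses the identification of $\cX^\vee(\ZZ^T)$ with the subset
$\{(p^*(n),n)\}$ of $\cAp^\vee(\ZZ^T)$, as in \cite{GHKK}, \S7.2. Nothing else
about $V^\vee$ enters Theorem \ref{main}.

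\section{Positivity of the scattering diagram}\label{posapp}

This appendix proves Theorem \ref{positive}. The tool is the following lemma,
which computes the walls of an element $h\in G$ from those of a weighted seed
modelled on the incoming data of $h$.

\begin{lemma}\label{push}
Let $\s$ and $\s'$ be weighted seeds, and let $\varphi:L'\to L$ be a
homomorphism which preserves the forms and has $\varphi(e_j')\in N^+$ for all
$j$. Suppose that $h\in G$ and $n\in N^+$ satisfy
\[
\iota_m(h)=\sum_{j\,:\,\varphi(e_j')=m}d_j'\qquad
\text{for all }m\in N^+,\ m\le n.
\]
Then for all $x\in W$,
\[
a_n(h,x)=\sum_{n'\in N'^+,\ \varphi(n')=n}a'_{n'}(\varphi^*x).
\]
\end{lemma}

\begin{proof}
The rule $y^{n'}\mapsto y^{\varphi(n')}$ defines a homomorphism
$\varphi:G'\to G$. It sends $\psi_{n'}$ to $\psi_{\varphi(n')}$, and the
factorization at $\varphi^*x$ to the factorization at $x$. So the formula
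holds, for every index, with $\varphi(g_{\s'})$ in place of $h$. Because
$\varphi$ preserves the forms,
\begin{equation}\label{pull}
\varphi^*p^*(\varphi(n'))=p^*(n').
\end{equation}
Hence $\iota_m(\varphi(g_{\s'}))=\sum_{\varphi(n')=m}\iota_{n'}(g_{\s'})$,
which is $\iota_m(h)$ for $m\le n$. By Definition-Lemma \ref{incoming},
$h=\varphi(g_{\s'})$ to order $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We induct on $|n|$, for all weighted seeds at once. Lemma \ref{push}, applied
to the inclusion of the span of those $e_i$ which occur in $n$, lets us discard
the other basis vectors. So we assume that all $n_i$ are positive.

\emph{Step I. The case $p^*(n)=0$.} Every point of $n^\perp$ is regular. By
Lemma \ref{constant}, $a_n(x)=\iota_n(g_\s)$, and the assertion holds. This
covers rank one, and rank two with zero form.

\emph{Step II. Rank at least three, with $p^*(n)\ne0$.} Now
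$\dim n^\perp\ge2$. By Lemma \ref{constant} we may move $x$ slightly within
$n^\perp$, so that the line $x+\RR p^*(n)$ misses the origin. Only finitely
many points of this line fail to be regular, and $a_n$ is constant between
them. For large $t$,
\[
a_n(x+tp^*(n))=a_n(p^*(n)+x/t)=\iota_n(g_\s)=0.
\]
So it suffices to take a point $w$ of the line, assume the assertion at
$w+\eps p^*(n)$ for small $\eps>0$, and deduce it at $w-\eps p^*(n)$.

Put $h=(g_\s)_0^w$, and let $m\in N^+$ with $m\le n$. If $\pr{m}{w}\ne0$ then
$\iota_m(h)=0$. Otherwise Lemma \ref{local} gives
$\iota_m(h)=a_m(w+\eps p^*(m))$. This point is regular for $m$, because any
$m'\le m$ which vanishes on it vanishes on both $w$ and $p^*(m)$. Therefore
\begin{equation}\label{inpos}
\iota_m(h)\,m\in D^+\qquad\text{for all }m\le n,
\end{equation}
by induction if $m<n$, and by our assumption if $m=n$.

Define $\s'$ to have one basis vector $e'_m$, of weight $\iota_m(h)$, for each
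$m\le n$ with $\iota_m(h)\ne0$. Put $\varphi(e'_m)=m$, and pull back the form
by $\varphi$. By \eqref{inpos} and $\{L,D^+\}\subset\ZZ$, this is a weighted
seed, and $\varphi(D'^+)\subset D^+$. Lemmas \ref{local} and \ref{push}, with
\eqref{pull}, give
\[
a_n(w-\eps p^*(n))\,n=a_n(h,-p^*(n))\,n
=\varphi\Big(\sum_{\varphi(n')=n}a'_{n'}(-p^*(n'))\,n'\Big).
\]
Every $n'$ in this sum has $|n'|<|n|$. Otherwise $n'$ would involve only
vectors $e'_m$ with $|m|=1$. Every $e_i$ would then occur among these $m$, and
so would vanish on $w$; but $w\ne0$. By induction the sum lies in $D'^+$, and
its image lies in $D^+$.

\emph{Step III. Rank two, with $\omega=\{e_1,e_2\}>0$.} The regular points are
the non-zero multiples of $p^*(n)$, and $a_n(p^*(n))=0$. It remains to treat
$-p^*(n)$. The numbers $\omega d_1$ and $\omega d_2$ are positive integers.
Define $\s'$ to have $\omega d_i$ basis vectors mapping to $e_i$ under
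$\varphi$, for $i=1,2$, all of weight $1/\omega$, with the form pulled back.
This is a weighted seed, and Lemma \ref{push} applies to $h=g_\s$. Thus
\[
a_n(-p^*(n))\,n=\varphi(u),\qquad
u=\sum_{\varphi(n')=n}a'_{n'}(-p^*(n'))\,n'.
\]
Each $n'$ here has $|n'|=|n|$. If it involves at least three basis vectors, its
term lies in $D'^+$ by Steps I and II, which used the theorem only in smaller
degrees. Otherwise it involves just one vector over each $e_i$, and its term
lies in $D'^+$ by Example \ref{pentagon}. So $u\in D'^+$.

Finally, $u$ is invariant under permutations of the basis vectors over $e_i$.
So these $\omega d_i$ vectors all have the same coefficient $c_i/\omega$ in
$u$, with $c_i\in\ZZ_{\ge0}$. Hence
$\varphi(u)=c_1d_1e_1+c_2d_2e_2\in D^+$.
\end{proof}

\end{document}
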